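\documentclass[fleqn,11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GR}{\textsc{GenReach}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}

\title{Clause Covering Backdoors for Generalised Reachability Games:\\
Six Vertices Suffice for PSPACE-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalised reachability game, one player must steer a token through every member of a family of target sets. These games extend quantified Boolean formulas (QBF), with targets in the role of clauses. Eriksson et al.\ recently proved that QBF is fixed-parameter tractable in the size of a \emph{clause covering (CC) backdoor} into 2-CNF, that is, the number of variables in clauses of size at least three. We determine the complexity of this parameterization for games. The problem is PSPACE-complete on acyclic arenas even if one target has size six and all others have size two, and the same holds with four targets of size three. Earlier hardness proofs need unboundedly many vertices in large targets. We also give a look-ahead algorithm for games and obtain a dichotomy. For every class of families of large targets that is closed under removing targets, either one fixed look-ahead algorithm solves all games in polynomial time, or the problem is PSPACE-complete.
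\end{abstract}

\section{Introduction}

Two-player games on graphs are a standard model of a system interacting with its environment. A token moves along the edges of an arena, and the owner of the current vertex, Eve or Adam, picks the next one. In a \emph{generalised reachability game}, Eve has to visit at least one vertex from each of several \emph{targets}, in any order. A single target can be handled in linear time. With several targets, Fijalkow and Horn~\cite{FH} proved that deciding the winner (\GR) is PSPACE-complete, already for targets of size three.

This motivates a search for parameters that explain the hardness. Fijalkow and Horn showed that the problem is fixed-parameter tractable (FPT) in the number of targets, and in P when all targets are singletons. Bose et al.~\cite{Bose25} combined the two results by proving that it is FPT in the number of non-singleton targets; see also~\cite{Bose26}. Targets of size two, which we call \emph{pairs}, are the borderline case and are listed as open in~\cite{FH,Bose25,Neider}. The natural goal is an algorithm that handles any number of pairs and pays only for the larger targets.

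Results on QBF give reason to hope for one. The hardness proof in~\cite{FH} builds a chain of two-way choices, one per variable, and turns each clause into a target. On these \emph{formula arenas}, pairs amount to quantified 2-CNF, which is in P~\cite{APT}. One additional long clause restores PSPACE-completeness~\cite{Fichte}, so counting the large targets is not enough. However, Eriksson et al.~\cite{CC} showed that counting their \emph{variables} is enough: if the clauses of size at least three contain $k$ variables in total, then the formula can be evaluated in $O^*(2^k)$ time. Their algorithm looks ahead by propagating both values of the next variable. Either both values affect the $k$ special variables, or one value can be discarded. Their parameter makes sense on every arena.

\begin{definition}
The \emph{clause covering backdoor} (CC-backdoor) of a game \emph{into size $d$} is the set of vertices that belong to a target of size greater than $d$.
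\end{definition}

Is \GR{} FPT in the size of this backdoor, or at least polynomial for each fixed size? For $d=1$ it is FPT by~\cite{Bose25}, since $k$ vertices form at most $2^k$ targets. For $d\geq 3$ it is PSPACE-complete with an empty backdoor. This leaves $d=2$, which as far as we know has not been studied. The two hardness proofs above produce backdoors of unbounded size, and by~\cite{CC} no reduction to formula arenas can do better unless $\mathrm{P}=\mathrm{PSPACE}$.

We settle this case in Section~\ref{sec:hard}: \emph{\GR{} is PSPACE-complete on acyclic arenas when one target has size six and all others are pairs.} In a formula, a choice that cannot be discarded uses up a backdoor variable, and this happens at most $k$ times. In an arena, a pair can oblige Eve to pass through a vertex at which Adam gains a new option. We use this effect to build a constant-size \emph{amplifier}, in which a target of size six simulates a target of size seven. Repeating it shrinks a target of any size to size six. Trading a smaller parameter for more alternations is also the strategy of Fichte et al.~\cite{Fichte}, but our gadget is different. Hardness at constant size is known for \emph{strong} backdoors of QBF~\cite{Strong}. Such a backdoor may occur in any number of long clauses, so that result does not bound the CC-backdoor.

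Look-ahead, which is also used in~\cite{CC}, nevertheless helps in another form. In Section~\ref{sec:alg} we separate the vertices that Eve can visit without changing anything from the \emph{critical} ones, and call the largest number of simultaneously critical vertices the \emph{width} of a game. Look-ahead with propagation, a method that for 2-SAT goes back to Even, Itai and Shamir~\cite{EIS}, solves games of bounded width in polynomial time. In Section~\ref{sec:dich} we show that every game of width at least six can simulate a target of size six. Together with the amplifier, this gives a dichotomy between P and PSPACE-completeness for every class of backdoors that is closed under removing targets. The dichotomy does not by itself tell on which side a given small class lies, and we do not determine this here (see Section~\ref{sec:concl}).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $X+u$ for $X\cup\{u\}$. A problem with parameter $k$ is FPT if it can be solved in time $f(k)\cdot N^{O(1)}$ on inputs of size $N$, for a computable $f$. The notation $O^*$ hides polynomial factors.

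\subsection{Games and Attractors}

An \emph{arena} $A$ is a finite directed graph on a vertex set $V$ in which every vertex has a successor and is owned by Eve or by Adam. A \emph{play} is an infinite path, where the owner of the current vertex chooses the next. Strategies may depend on the whole history. A \emph{game} $(A,s,\cF)$ consists of an arena, an initial vertex $s$, and a family $\cF$ of subsets of $V$, the \emph{targets}. Eve \emph{wins} if she has a strategy under which every play from $s$ meets every target. The problem \GR{} asks whether she wins. It is in PSPACE~\cite{FH}. A target is \emph{large} if it has at least three vertices.

The \emph{attractor} $\Attr(K)$ is the set of vertices from which Eve can force a visit to $K$. It is monotone in $K$, it contains $K$, and it is computable in linear time. For $X\subseteq V$, let $W(X)$ be the set of vertices from which Eve can force a visit to every target that is disjoint from $X$. Thus $W(X)$ is her winning region once $X$ has been visited, and she wins the game if and only if $s\in W(\emptyset)$.

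\begin{proposition}\label{prop:W}
Let $X\subseteq V$ and $u\in V$.
\begin{enumerate}
\item $W$ is monotone, and $W(X)=V$ if $X$ meets every target.
\item $\Attr(W(X))=W(X)$.
\item If $u\in W(X+u)$, then $u\in W(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first item is immediate. For the second, Eve first forces a visit to $W(X)$ and then switches to a winning strategy. The third holds because a play from $u$ visits $u$.
\end{proof}

\subsection{Blocks and Extensions}

A \emph{block} is an arena with an initial vertex and a \emph{sink}, such that the only cycle is a loop at the sink. These are our \emph{acyclic} arenas. To \emph{append} an arena to a block, we replace that loop by an edge to the initial vertex of the arena. A \emph{fork} $(a,b)$ of a player is a vertex of that player with two successors $a$ and $b$, both of which lead on to the next part of the arena. A play through a fork visits exactly one of $a$ and $b$. The owner of a vertex with one successor is irrelevant.

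Let $G$ be a game on a block $A$, and let $G'$ be a game with the same initial vertex whose arena is obtained by appending an arena to $A$. We call $G'$ an \emph{extension} of $G$ if the following holds for every path $\pi$ from the initial vertex to the sink of $A$: Eve can win $G'$ after the history $\pi$ if and only if $\pi$ meets every target of $G$. In that case $G$ and $G'$ have the same winner after every history in $A$. In particular, an extension of an extension is an extension.

\begin{example}\label{ex:run}
Take two consecutive forks $(x,\bar x)$ and $(y,\bar y)$ of Eve, with choice vertices $v_1$ and $v_2$, and the targets $\{x,y\}$, $\{x,\bar y\}$, $\{\bar x,y\}$, $\{\bar x,\bar y\}$. This is the formula arena of an unsatisfiable 2-CNF, so Eve loses. Yet $v_1$, $x$, $\bar x$ and $v_2$ lie in the attractor of every target.
\end{example}

\section{Look-Ahead for Games of Small Width}\label{sec:alg}

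The algorithm of~\cite{CC} branches only on choices that affect the backdoor. An arena has no quantifier prefix to follow, so we instead ask whether visiting a vertex affects the winning region.

\begin{definition}
A vertex $z$ is \emph{critical} for $X\subseteq V$ if $z\in W(X)$ and $W(X+z)\neq W(X)$. The \emph{width} of a game is the maximum, over all $X\subseteq V$, of the number of vertices that are critical for $X$.
\end{definition}

For example, suppose there is only one target $F$, and that $\Attr(F)\neq V$. Then the critical vertices for $\emptyset$ are exactly the members of $F$.

Fix $d\geq 1$. The algorithm maintains a family $\cH\supseteq\cF$ of sets that Eve must visit. For $X\subseteq V$ let
\[
L(X)=\bigcap\{\Attr(K) \mid K\in\cH,\ K\cap X=\emptyset\},
\]
where an empty intersection is $V$. Note that $L$ is monotone in $X$. To \emph{propagate} a set $K\subseteq V$, start with $X=\emptyset$ and, as long as possible, add to $X$ a vertex of $L(X)\setminus(X\cup K)$. We say that $K$ \emph{fails} if the final set $X$ is disjoint from some target of $\cF$. The \emph{$d$-look-ahead algorithm} is as follows.
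\begin{enumerate}
\item Let $\cH:=\cF$.
\item While some $K\notin\cH$ with $|K|\leq d$ fails, add $K$ to $\cH$. The empty set is allowed.
\item Accept if and only if $s\in L(\emptyset)$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
If Eve wins, then the algorithm accepts.
\end{lemma}
\begin{proof}
Fix a winning strategy $\sigma$. We show that, throughout the algorithm, every play from $s$ consistent with $\sigma$ meets every set in $\cH$. This implies $s\in L(\emptyset)$, and it holds initially.

Suppose that $K$ fails with final set $X$, and that some play $\pi$ consistent with $\sigma$ avoids $K$. We claim that $\pi$ stays in $X$. Consider a position of $\pi$, with vertex $u$, such that all earlier vertices lie in $X$. A set $K'\in\cH$ disjoint from $X$ has not been visited earlier, so $\sigma$ forces a visit to it from this position on. Hence $u\in\Attr(K')$ for each such $K'$, that is, $u\in L(X)$. Since $u\notin K$ and the propagation has stopped, $u\in X$. This proves the claim. But $X$ misses a target, which contradicts that $\sigma$ is winning.
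\end{proof}

For the converse we absorb vertices that are not critical for as long as possible, and show that the algorithm has learned the few that remain.

\begin{lemma}\label{lem:complete}
If the game has width at most $d$, then upon termination $L(X)\subseteq W(X)$ for all $X\subseteq V$.
\end{lemma}
\begin{proof}
Suppose not, and let $X$ be an inclusion-maximal counterexample. Then $W(X)\neq V$. Choose an inclusion-maximal set $X'$ with
\[
X\subseteq X'\subseteq X\cup W(X)\quad\text{and}\quad W(X')=W(X),
\]
and let $Z=W(X)\setminus X'$. By the maximality of $X'$, every vertex of $Z$ is critical for $X'$. Hence $|Z|\leq d$.

Let $u\in L(X')\setminus X'$. Then $u\in L(X'+u)$, and $L(X'+u)\subseteq W(X'+u)$ by the maximality of $X$. By Proposition~\ref{prop:W} we get $u\in W(X')=W(X)$, so $u\in Z$. Thus $L(X')\subseteq X'\cup Z$.

Since $L$ is monotone, it follows that the propagation of $Z$ never leaves $X'$. Moreover, $X'$ misses a target because $W(X')\neq V$. So $Z$ fails, and $Z\in\cH$ upon termination. As $Z$ is disjoint from $X$, we obtain
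\[
L(X)\subseteq\Attr(Z)\subseteq\Attr(W(X))=W(X),
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:alg}
The $d$-look-ahead algorithm runs in time $(|V|+|\cF|)^{O(d)}$ and correctly decides every game of width at most $d$.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:sound} and from Lemma~\ref{lem:complete} with $X=\emptyset$. At most $(|V|+1)^d$ sets are added. Each search for a failing set takes at most $(|V|+1)^d$ propagations, and each propagation takes time polynomial in $|V|+|\cH|$.
\end{proof}

\begin{example}
In Example~\ref{ex:run}, the propagation of $\{x\}$ collects $v_1$, $\bar x$ and $v_2$. It then stops, since neither $y$ nor $\bar y$ lies in the attractors of both $\{x,y\}$ and $\{x,\bar y\}$. So $\{x\}$ is added, and likewise $\{\bar x\}$. Now $L(\emptyset)=L(\{v_1\})=\{v_1\}$, the empty set fails, and the algorithm rejects.
\end{example}

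\section{Intractability: Backdoors into Pairs}\label{sec:hard}

We now construct the amplifier. It is appended to a block containing seven vertices $f_1,\dots,f_7$. It has six output vertices, and Eve will be able to afford a visit to an output exactly when she has visited some $f_i$.

The idea is as follows. The six outputs form two groups of three. With three outputs one can test whether a counter is below a three-bit number, its \emph{key}. Eve chooses keys $\theta$ and $7-\theta$ for two counters $\tY$ and $\tX$, and she needs to pass one of the two tests. The play then runs through seven stages. If $f_j$ was missed, then $\tX$ is raised to $8-j$ at the start of stage $j$. In stage $j$, Adam may raise $\tY$ to $j$, but doing so erases $\tX$. To defeat the first key he must do this in stage $\theta$ or later. Afterwards, only a missed $f_{\theta+1}$ is valuable enough to defeat the second key.

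For $\ell\in\{0,\dots,7\}$, let $\bit(\ell)$ be the subset of $\{1,2,4\}$ whose sum is $\ell$. A \emph{ladder} is a path $t_0\to t_1\to\dots\to t_7$ of vertices of Eve, entered at $t_0$, in which every vertex has one further outgoing edge, its \emph{exit}. A play has \emph{height} $h$ on the ladder if it takes the exit of $t_h$. It then visits $t_\ell$ if and only if $\ell\leq h$.

\begin{definition}\label{def:amp}
The \emph{amplifier} is the block consisting of the following parts, in this order, followed by a sink.
\begin{enumerate}
\item \emph{Keys.} For each $b\in\{1,2,4\}$, a fork $(u^{\tX}_b,u^{\tY}_b)$ of Eve.

\item \emph{Stages $1,\dots,7$.} Stage $j$ starts with a ladder $t_{j,0},\dots,t_{j,7}$. It also contains a path $p_{j,1}\to\dots\to p_{j,8}$ and a vertex $q_j$. For $0\leq\ell\leq 7$, the exit of $t_{j,\ell}$ leads to a vertex $a_{j,\ell}$ of Adam, there is a vertex $e_{j,\ell}$ of Eve, and there are edges
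\[
\begin{array}{ll}
a_{j,\ell}\to p_{j,1}\ \ (\text{Adam \emph{resets}}), & a_{j,\ell}\to e_{j,\ell},\\[2pt]
e_{j,\ell}\to p_{j,\ell+1}\ \ (\text{Eve \emph{carries}}),\quad & e_{j,\ell}\to q_j\ \ (\text{Eve \emph{guards}}).
\end{array}
\]
Both $p_{j,8}$ and $q_j$ lead on to the next part.

\item \emph{Tests $\tX$ and $\tY$.} Test $\tX$ starts with a ladder $t_{8,0},\dots,t_{8,7}$, and test $\tY$ with a ladder $t_{9,0},\dots,t_{9,7}$. Test $c\in\{\tX,\tY\}$ also contains vertices $w^c_1,w^c_2,w^c_4$. Its exit at height $\ell\leq 6$ leads to a vertex of Adam whose successors are the $w^c_b$ with $b\in\bit(\ell+1)$. The vertices $w^c_b$ and the exit at height $7$ lead on to the next part.

\item \emph{Outputs.} For each $c\in\{\tX,\tY\}$ and $b\in\{1,2,4\}$, a fork $(z^c_b,\bar z^c_b)$ of Eve.
\end{enumerate}
Let $Z$ be the set of the six vertices $z^c_b$. The \emph{pairs of the amplifier} are
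\begin{enumerate}[(P1)]
\item $\{f_j,\ t_{j,8-j}\}$ for $j\in[7]$,
\item $\{p_{j,\ell},\ t_{j+1,\ell}\}$ for $j,\ell\in[7]$,
\item $\{q_j,\ t_{9,j}\}$ for $j\in[7]$,
\item $\{u^c_b,\ \bar z^c_b\}$ and $\{w^c_b,\ \bar z^c_b\}$ for $c\in\{\tX,\tY\}$ and $b\in\{1,2,4\}$.
\end{enumerate}
\end{definition}

For a given play, let $h_j$ be its height on the ladder $t_{j,0},\dots,t_{j,7}$. The \emph{key} $\kappa_c$ is the sum of all $b$ such that $u^c_b$ is visited. Thus $\kappa_{\tX}+\kappa_{\tY}=7$, and Eve can choose $\kappa_{\tY}$ freely.

\begin{lemma}\label{lem:rules}
A play meets all pairs of the amplifier if and only if the following hold for all $j\in[7]$ and all $c,b$.
\begin{enumerate}[(i)]
\item If $f_j$ is not visited, then $h_j\geq 8-j$.
\item If stage $j$ is carried, then $h_{j+1}\geq h_j$. If it is guarded, then $h_{j+1}=7$.
\item If stage $j$ is not guarded, then $h_9\geq j$.
\item If $z^c_b$ is visited, then so are $u^c_b$ and $w^c_b$.
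\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (i), (iii) and (iv) restate (P1), (P3) and (P4). For (P2), note that among $p_{j,1},\dots,p_{j,7}$ a reset misses none, a carry misses exactly $p_{j,1},\dots,p_{j,h_j}$, and a guard misses all.
\end{proof}

The next lemma is the core of the reduction.

\begin{lemma}\label{lem:amp}
Suppose the play enters the amplifier.
\begin{enumerate}[(a)]
\item Eve can always force the play to meet all pairs of the amplifier.
\item If some $f_i$ has been visited, she can force it to meet all these pairs and $Z$.
\item If no $f_i$ has been visited, Adam can force it to miss one of these pairs or $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), Eve climbs every ladder to height $7$ and visits every $\bar z^c_b$.

For (b), Eve chooses $\kappa_{\tY}=\theta$, where $\theta=i-1\in\{0,\dots,6\}$. On the ladders of the seven stages she exits at the least height allowed by (i) and (ii), which she knows on entering the ladder. We say that the \emph{alarm} is on if $\theta=0$, or if Adam has already reset in some stage $j\geq\theta$. Whenever she has the choice, Eve carries if the alarm is on and guards otherwise. After stage $7$ there are two cases.

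First, suppose the alarm is off. Then $\theta\geq 1$ and every stage $j\geq\theta$ was guarded. Eve chooses $h_8=7$ and $h_9=\theta-1$, which satisfies (ii) and (iii). In test $\tY$, Adam must move to some $w^{\tY}_b$ with $b\in\bit(\theta)$. Since $\kappa_{\tY}=\theta$, the vertex $u^{\tY}_b$ has been visited.

Second, suppose the alarm is on. Let $r=0$ if $\theta=0$, and otherwise let $r$ be the first stage with $r\geq\theta$ in which Adam reset. No stage after $r$ was guarded. We show by induction that
\[
h_j\leq 6-\theta\qquad\text{for } r<j\leq 7 .
\]
Such a $j$ satisfies $j\geq\theta+1=i$. Condition (i) applies only if $j\neq i$, and then it demands a height of $8-j\leq 6-\theta$. Condition (ii) demands nothing of $h_{r+1}$, because stage $r$ was reset or $r=0$. For $j>r+1$ it demands at most $h_{j-1}$. This proves the bound. For the same reasons, (ii) allows $h_8=6-\theta$. Eve chooses this height, and she chooses $h_9=7$, which satisfies (iii). In test $\tX$, Adam must move to some $w^{\tX}_b$ with $b\in\bit(7-\theta)$. Since $\kappa_{\tX}=7-\theta$, the vertex $u^{\tX}_b$ has been visited.

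In both cases (i)--(iii) hold, and there are $c$ and $b$ such that $u^c_b$ and $w^c_b$ are both visited. Eve visits this $z^c_b$ and takes the barred vertex in the other five output forks. Then (iv) holds and the play meets $Z$.

For (c), let $\theta=\kappa_{\tY}\in\{0,\dots,7\}$ be the key chosen by Eve. Adam resets in stage $\theta$ and in no other stage. In particular, he never resets if $\theta=0$. In test $c$, if Eve exits at a height $\ell$ with $\kappa_c\leq\ell\leq 6$, then $\bit(\ell+1)\not\subseteq\bit(\kappa_c)$. Adam then moves to some $w^c_b$ with $b\notin\bit(\kappa_c)$, so that $u^c_b$ is unvisited. At lower heights he plays arbitrarily.

Suppose the resulting play meets all pairs of the amplifier. We have $h_9\geq\theta=\kappa_{\tY}$, by (iii) if $\theta\geq 1$ and trivially otherwise. We also have $h_{\theta+1}\geq 7-\theta$, by (i) if $\theta\leq 6$ and trivially otherwise. No stage after $\theta$ is reset, so (ii) gives
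\[
h_8\geq h_7\geq\dots\geq h_{\theta+1}\geq 7-\theta=\kappa_{\tX}.
\]
Hence in each test $c$ the height is at least $\kappa_c$. Either it is $7$ and no $w^c_b$ is visited, or the only visited $w^c_b$ has $u^c_b$ unvisited. By (iv), the play misses $Z$.
\end{proof}

\begin{corollary}\label{cor:shrink}
Let $G$ be a game on a block with a target $F$ that contains distinct vertices $f_1,\dots,f_7$. Append the amplifier, add its pairs, and replace $F$ by
\[
F'=(F\setminus\{f_1,\dots,f_7\})\cup Z .
\]
The result is an extension of $G$ on a block, and $|F'|=|F|-1$.
\end{corollary}
\begin{proof}
Let $\pi$ be a path to the old sink. If $\pi$ misses a target of $G$ other than $F$, then Eve loses, since that target has no vertex in the amplifier. So assume that $\pi$ meets all those targets. If it meets $F\setminus\{f_1,\dots,f_7\}$, then Eve wins by Lemma~\ref{lem:amp}(a). If it visits some $f_i$, then she wins by~(b). If it misses $F$, then she loses by~(c).
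\end{proof}

Our starting point is the hardness of 2-CNF with one long clause~\cite{Fichte}. We include the short construction in the proof.

\begin{theorem}\label{thm:hard}
For every fixed $k\geq 6$, \GR{} is PSPACE-complete on acyclic arenas in which one target has size $k$ and all other targets are pairs.
\end{theorem}
\begin{proof}
Deciding the truth of $\Phi=Q_1x_1\dots Q_nx_n.\,(D_1\lor\dots\lor D_m)$, where each $D_j$ is a conjunction of literals, is PSPACE-complete. This follows from~\cite{SM} by negation. By repeating terms we may assume that $m\geq k$.

Build a block from the forks $(x_i,\bar x_i)$ for $i=1,\dots,n$, followed by forks $(d_j,\bar d_j)$ of Eve for $j=1,\dots,m$. The fork of $x_i$ belongs to Eve if $Q_i=\exists$ and to Adam otherwise. Add the pair $\{\lambda,\bar d_j\}$ for every literal $\lambda$ of $D_j$, and add the target $F=\{d_1,\dots,d_m\}$. The first $n$ forks determine an assignment, and the pairs allow Eve to visit $d_j$ exactly when this assignment satisfies $D_j$. So she wins if and only if $\Phi$ is true.

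Now apply Corollary~\ref{cor:shrink} to the large target $m-k$ times. Each application adds a constant number of vertices and pairs, and preserves the winner.
\end{proof}

The arenas in this proof are chains of blocks of constant size, so they also have bounded pathwidth. We record three consequences. The first covers, for instance, four targets of size three, or two of size four.

\begin{corollary}\label{cor:excess}
Fix $k_1,\dots,k_c\geq 3$ with $\sum_i(k_i-2)\geq 4$. Then \GR{} is PSPACE-complete on acyclic arenas whose large targets are pairwise disjoint and have sizes $k_1,\dots,k_c$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:hard} with $k=2+\sum_i(k_i-2)$. Given a partition $F=F_1\cup F_2$ of the large target, append a fork $(g,\bar g)$ of Eve and replace $F$ by $F_1+g$ and $F_2+\bar g$. This is an extension. If $|F_1|=k_1-1$, then the new targets have sizes $k_1$ and $k-(k_1-2)$. Repeat with the second one.
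\end{proof}

The second concerns the variant in which Eve maximises the number of visited targets, studied in~\cite{Bose25}. It is hard even with a constant allowance of misses.

\begin{corollary}
Given an acyclic game in which all targets are pairs, it is PSPACE-hard to decide whether Eve can visit all but at most two of them.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:hard} with $k=6$, and let $F$ be the large target. Replace each vertex $v$ other than the sink by a path $v^1\to v^2\to v^3$. Here $v^1$ inherits the incoming edges, and $v^3$ inherits the owner and the outgoing edges. Replace each pair $\{a,b\}$ by the three pairs $\{a^i,b^i\}$, and split $\{v^1\mid v\in F\}$ into three further pairs. A play misses at most two of the new targets if and only if it meets all the old ones.
\end{proof}

The third concerns memory. A strategy with $M$ \emph{memory states} chooses its move from the current vertex and from the state of an $M$-state automaton that reads the history. The exponential lower bound on Adam's memory in~\cite{FH} uses targets of unbounded size. Lower bounds for pairs are studied in~\cite{Neider}.

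\begin{corollary}
For every $m\geq 3$ there is a game with $O(m)$ targets, one of size six and the rest pairs, in which Adam wins but needs at least $2^m$ memory states.
\end{corollary}
\begin{proof}
Apply the reduction of Theorem~\ref{thm:hard}, with $k=6$, to the false formula
\[
\exists x_1\dots\exists x_m\,\forall y_1\dots\forall y_m.\ \bigvee_{i\in[m]}\big((x_i\land\lnot y_i)\lor(\lnot x_i\land y_i)\big).
\]
Since all steps are extensions, Eve can win after the first $2m$ forks if and only if the chosen vectors $x$ and $y$ differ. Suppose Adam uses fewer than $2^m$ states. Then two different vectors $x$ lead to the same state at the fork of $y_1$. He answers both with the same $y$, and so he loses against one of them.
\end{proof}

\section{A Dichotomy for Classes of Backdoors}\label{sec:dich}

We now ask what can happen when the large targets are restricted in some other way. A \emph{backdoor class} is a non-empty class $\cB$ of finite families of sets of size at least three that is closed under renaming elements injectively and under removing sets. Examples are the families with at most three sets of size three, and the families on at most five vertices. Let $\GR(\cB)$ be the restriction of \GR{} to games whose large targets form a family in $\cB$. Membership in $\cB$ is treated as a promise. The arena and the targets of size at most two are unrestricted.

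The next lemma shows that large width is more than an obstacle for our algorithm. It always yields a gadget for a target of size six.

\begin{lemma}\label{lem:gadget}
Let $G_0$ be a game of width at least six. Let $G$ be a game on a block whose only large target is $F=\{f_1,\dots,f_6\}$. Then $G$ has an extension, obtained by appending an arena that depends only on $G_0$, whose large targets are, up to renaming, a subfamily of the large targets of $G_0$.
\end{lemma}
\begin{proof}
The symbols $V$ and $W$ refer to $G_0$. Choose $X\subseteq V$ and distinct vertices $z_1,\dots,z_6$ that are critical for $X$. Let $U=V\setminus W(X)$. This set is non-empty and contains no $z_i$. Since $\Attr(W(X))=W(X)$, all successors of a vertex of Eve in $U$ lie in $U$, and every vertex of Adam in $U$ has a successor in $U$. Hence $U$ induces an arena.

Add a new initial vertex $v_0$ of Eve with an edge to every vertex of $U$. Keep the vertices of $W(X)\setminus\{z_1,\dots,z_6\}$ as isolated vertices with loops. Append the resulting arena to the block of $G$, and remove the target $F$. Finally, add every target of $G_0$ that is disjoint from $X$, with each $z_i$ renamed to $f_i$. The large targets are then as claimed. It remains to show that, after a path $\pi$ through the block, Eve can meet all added targets if and only if $\pi$ meets $F$.

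Suppose that $\pi$ visits $f_i$. This takes care of the added targets that contain $f_i$. Since $z_i$ is critical, there is a vertex $u\in W(X+z_i)\cap U$. Eve moves from $v_0$ to $u$ and follows a strategy of $G_0$ that witnesses $u\in W(X+z_i)$. Her moves stay in $U$, and Adam has only lost options. So the play meets every target of $G_0$ that is disjoint from $X+z_i$. It does so in vertices of $U$, which have not been renamed.

Conversely, suppose that $\pi$ misses $F$ and that Eve can meet all added targets, starting with the move from $v_0$ to $u\in U$. Then, in the arena induced by $U$, she can force a visit from $u$ to every target of $G_0$ that is disjoint from $X$. She can do the same in $G_0$: she follows this strategy while the play stays in $U$, and switches to a winning strategy if Adam moves into $W(X)$. Thus $u\in W(X)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:dich}
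Let $\cB$ be a backdoor class.
\begin{enumerate}
\item If every instance of $\GR(\cB)$ has width at most five, then the $5$-look-ahead algorithm solves $\GR(\cB)$ in polynomial time.
\item Otherwise, $\GR(\cB)$ is PSPACE-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item is Theorem~\ref{thm:alg}. For the second, fix an instance $G_0$ of width at least six. Apply Lemma~\ref{lem:gadget} to the games of Theorem~\ref{thm:hard} with $k=6$. This appends an arena of constant size and preserves the winner. By the closure properties of $\cB$, the result is an instance of $\GR(\cB)$.
\end{proof}

Thus no backdoor class gives a problem of intermediate complexity, and a single finite game of width six is enough to certify PSPACE-completeness. The theorem also applies to the class containing only the empty family, which is the setting of~\cite{FH} with targets of size at most two.

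\section{Conclusion}\label{sec:concl}

We have determined the parameterized complexity of generalised reachability games with CC-backdoors. The problem is FPT for backdoors into singletons~\cite{Bose25}, but for backdoors into pairs it is PSPACE-complete with six vertices. The FPT result of Eriksson et al.~\cite{CC} therefore depends on the shape of formula arenas, and not only on the clauses being binary. Our look-ahead algorithm applies to arbitrary arenas of bounded width, and unless $\mathrm{P}=\mathrm{PSPACE}$ it covers every tractable backdoor class. Two directions seem worth pursuing.

\paragraph{The exact threshold.}
We have not determined which case of Theorem~\ref{thm:dich} applies to the classes below the bound of Corollary~\ref{cor:excess}. In particular, we do not know whether a single target of size three, four or five already gives PSPACE-completeness. With two groups of $r$ outputs, the design of our amplifier accommodates $2^r-1$ inputs. This exceeds $2r$ only for $r\geq 3$, so a smaller constant would need a different gadget.

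\paragraph{Few alternations.}
Every copy of the amplifier adds alternations between Eve and Adam. For QBF, strong backdoors into 2-CNF become FPT when the number of alternations is an additional parameter~\cite{Strong}. Does the same hold for CC-backdoors on acyclic arenas in which control changes hands a bounded number of times along every play?

\end{document}
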